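# Exact Sliding and Spreading Laws in the Non-Hermitian Hexagonal Harper Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-time wave-packet dynamics of the hexagonal Harper chain with hopping amplitudes $t_1\neq t_2$, $t_3=1$ and nonreciprocity $\eta$. Simulations have suggested a metal with ballistic sliding and diffusive spreading, an insulator, and a multifractal phase with $t^{3/4}$ spreading. We show that the dynamics is controlled by one convex function $\Lambda(|\eta|)$, built from the Lyapunov exponent of the Hermitian chain. In the metal, for all but countably many $\eta$, the packet has a Gaussian limit with sliding speed $2\Lambda'$ and squared width $2\Lambda''t$. The speed jumps by at least $4[\min(t_1,t_2)-1]/\pi$ at the transition, and transport in the insulator is at most logarithmic. An exact sum rule forbids superdiffusive spreading on any interval of $\eta$. Instead, the width reaches at least order $t/\sqrt{\ln t}$ inside a window of size $\ln t/t$ around the transition. Exactly at the transition, ballistic sliding cannot coexist with $t^{3/4}$ spreading.

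## I. Introduction

Interference in an aperiodic lattice can stop a wave from propagating, whether the lattice is random [1] or quasiperiodic [2]. Nonreciprocal hopping competes with this effect. It delocalizes a state once the imaginary gauge field exceeds the inverse localization length [3], and the resulting complex spectrum follows a level curve of the Lyapunov exponent [4,5].

The dynamics is less completely understood. In periodic lattices, a saddle-point argument identifies the drift velocity with the group velocity of the most amplified mode [6]. Longhi applied this argument to the Aubry–André chain with one-way hopping and found a velocity jump at the transition. For two-way hopping he supported the jump by simulations and a bandwidth estimate [7]. Later studies examined sliding packets in disordered chains [8], transitions between competing amplified modes [9], and spreading exponents in quasiperiodic chains [10,11]. Reference [10], which treats a complex potential, singles out the exponent at a multifractal point as an open problem.

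Rajoriya, Sahu, Gangadharaiah and Nag [12] recently simulated a nonreciprocal version of the hexagonal Harper (HH) model [13]. In the metal they found ballistic sliding and a width $\sigma\sim t^{1/2}$. Between metal and insulator they reported a multifractal dynamical phase, with $\sigma\sim t^{3/4}$ and sliding that becomes ballistic at late times. These exponents are fits on chains of 1000 sites. The Hermitian phase diagram is known exactly [14], but to our knowledge these transport laws have not been proved for a quasiperiodic chain with two-way hopping.

Here we treat the infinite chain analytically. We prove the metallic law and determine its coefficients and limiting distribution, including at parameters where the Hermitian chain is localized. We prove the velocity jump with an explicit bound. We also correct the picture of the multifractal regime: there is no superdiffusive phase, and the largest width near the transition has exponent 1.

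Section II defines the model and observables. Section III develops the spectral estimates. Section IV derives the transport laws in the metallic, multifractal and insulating regimes. Section V applies them to the single-particle entanglement entropy, and Sec. VI states what remains open.

## II. Model and Observables

The Hamiltonian is

$$
H=\sum_s\Big(e^{\eta}\Gamma_s c^\dagger_{2s-1}c_{2s}+e^{-\eta}\overline{\Gamma_s}c^\dagger_{2s}c_{2s-1}-c^\dagger_{2s+1}c_{2s}-c^\dagger_{2s}c_{2s+1}\Big),\tag{1}
$$

with $\Gamma_s=-t_1-t_2e^{-2\pi i(\theta+s\alpha)}$. We take $t_1\ne t_2$ positive and write $t_<$ and $t_>$ for the smaller and the larger. The phase $\theta$ is arbitrary. The frequency is of bounded type, $\|k\alpha\|\ge c/|k|$ for $k\neq0$, where $\|\cdot\|$ is the distance to the integers. This includes the choice $\theta=0$, $\alpha=\sqrt5-1$ of Ref. [12].

Site $j$ belongs to the dimer $n=\lfloor j/2\rfloor$. Up to a diagonal unitary, $H=e^{-\eta n}Je^{\eta n}$. Here $J=J(\theta)$ is the real symmetric chain whose hopping between $j$ and $j+1$ is $a_j$, with

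$$
a_{2n}=1,\qquad a_{2n-1}=b(\theta+n\alpha),\qquad b(\theta)=|t_1+t_2e^{2\pi i\theta}|.\tag{2}
$$

Translations by whole dimers and the reflection $j\to1-j$ change only $\theta$ and the sign of $\eta$. We may therefore start the particle at $j_0\in\{0,1\}$ and assume $h=-\eta\ge0$. With $\varphi(t)=e^{-iJt}|j_0\rangle$, the amplitude, squared norm and normalized density of the evolved right state are

$$
\psi_j=e^{hn}\varphi_j,\qquad Z(t,h)=\sum_j|\psi_j|^2,\qquad P_t(j)=|\psi_j|^2/Z.\tag{3}
$$

Let $\bar n$ and $\Delta$ be the mean and standard deviation of $n$ under $P_t$. The sliding velocity and width of Ref. [12], measured in sites, are

$$
|v_s|=2|\bar n|/t+O(1/t),\qquad \sigma=2\Delta+O(1).\tag{4}
$$

The power series of $e^{-iJt}$ gives $|\varphi_j|\le\exp(e^\lambda\|J\|t-\lambda|n|)$ for every $\lambda>0$. Hence for every $\lambda$ there is a $V$ such that

$$
|\varphi_j(t)|\le e^{-\lambda|n|}\qquad\text{for }|n|\ge Vt.\tag{5}
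$$

We keep $h$ in an arbitrarily large fixed interval $[0,h_0]$. Positive constants $c,C$ may change from line to line. They never depend on $\theta$, $j_0$ or time.

## III. Localization and Spectral Properties

### Lyapunov exponent and growth rate

Write $z=x+iy$. For a solution of $J\chi=z\chi$, the vector $(\chi_{2n},a_{2n-1}\chi_{2n-1})$ is carried across one dimer by

$$
A=\frac Bb,\qquad B=\begin{pmatrix}z^2-1&-z\\ zb^2&-b^2\end{pmatrix},\qquad b=a_{2n+1},\qquad\det A=1.\tag{6}
$$

Let $A_N(\theta)$ and $B_N(\theta)$ be the products over $N$ dimers, $\gamma(z)$ the Lyapunov exponent of $A$, and $\Sigma$ the spectrum of $J$. We use three known results.

The first is the Thouless formula [15],

$$
\gamma(z)=\int\ln|z-E|\,d\mathcal N(E)-\ln t_>,\tag{7}
$$

where the density of states per dimer, $d\mathcal N$, is even and has mass 2. For $y>0$, $\gamma$ is also the decay rate of the solution $\chi^+$ that is square summable at $+\infty$.

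The second combines Herman's bound [16] with Avila's global theory [17], as worked out for this model in Ref. [14]:

$$
\gamma(z)\ge h_c\equiv\max(0,\ln t_<),\qquad\text{with equality on }\Sigma.\tag{8}
$$

The third is Schlag's convergence rate [18, Sec. 6]. It applies to invertible analytic cocycles over a rotation with $\|k\alpha\|\ge c/(k\ln^ak)$, $a>1$, that depend in a Hölder way on a parameter in a compact set. If their exponents are uniformly separated, the finite-length exponents converge uniformly at rate $C/N$. For $h_c>0$ and bounded $z$ this gives

$$
\int_0^1\ln\|A_N(\theta)\|\,d\theta\le N\gamma(z)+C.\tag{9}
$$

Now define

$$
\gamma_*(y)=\min_x\gamma(x+iy),\qquad
\Lambda(h)=\begin{cases}0,&h\le h_c,\\ \gamma_*^{-1}(h),&h>h_c.\end{cases}\tag{10}
$$

By Eqs. (7) and (8), $\gamma_*$ increases strictly from $h_c$ to infinity. It is concave by the three-lines theorem, since $e^{-\gamma}$ is the modulus of a bounded analytic function for $y>0$. Thus $\Lambda$ is convex. For $h>h_c$ it is the largest imaginary part on the curve $\gamma(z)=h$.

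### Slope at the transition

For $h_c>0$ we claim that

$$
v_c\equiv\Lambda'(h_c+0)\ \ge\ \frac{|\Sigma|}{2\pi}\ \ge\ \frac{2(t_<-1)}{\pi},\tag{11}
$$

where $|\Sigma|$ is the total bandwidth. Equation (7) gives $\int_{\mathbb R}[\gamma(x+iy)-\gamma(x)]dx=2\pi y$, with a positive integrand. Restricting the integral to $\Sigma$ gives $|\Sigma|[\gamma_*(y)-h_c]\le2\pi y$, which is the first inequality.

For the second we adapt the reflection and trace argument used for Harper bandwidths [19]. Let $m_j=\langle j|(z-J_{\ge j})^{-1}|j\rangle$, where $J_{\ge j}$ is the half-chain starting at $j$. For a bond $(j,j+1)$ put

$$
\rho=a_jm_{j+1}=\chi^+_{j+1}/\chi^+_j .
$$

The function $(1-\rho)/(1+\rho)$ maps the upper half-plane into itself, and its logarithm behaves as $-2a_j/z$ at infinity. Its argument on the real axis, $\pi\xi(E)$, therefore satisfies $0\le\xi\le1$ and $\int\xi\,dE=2a_j$. For almost every $E\notin\Sigma$, $\xi$ is 0 or 1, and $(-1)^\xi$ is the sign of $(\chi_j^+)^2-(\chi_{j+1}^+)^2$.

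Let $\xi_1,\xi_2$ belong to the bond $(-1,0)$ at $\theta=0,\frac12$. Let $\xi_3,\xi_4$ belong to the bond $(0,1)$ at $\theta=-\frac\alpha2,\frac{1-\alpha}2$. Then

$$
\int(\xi_1-\xi_2)\,dE=4t_<,\qquad\int(\xi_3+\xi_4)\,dE=4 .
$$

Fix a real $E\notin\Sigma$. Choose $\chi^+(\theta)$ real, nonzero and continuous in $\theta\in\mathbb R$, with $\chi^+(\theta+1)=\varsigma\chi^+(\theta)$ and $\varsigma=\pm1$. The reflection $j\to-1-j$ turns $\chi^+(-\theta)$ into a solution for $J(\theta)$ that decays at $-\infty$. Its Wronskian with $\chi^+(\theta)$ cannot vanish off the spectrum, so

$$
\chi^+_{-1}(\theta)\chi^+_{-1}(-\theta)-\chi^+_0(\theta)\chi^+_0(-\theta)
$$

has constant sign. Comparing $\theta=0$ with $\theta=\frac12$ gives $(-1)^{\xi_1+\xi_2}=\varsigma$. The reflection $j\to1-j$ relates $\theta$ to $-\theta-\alpha$ and likewise gives $(-1)^{\xi_3+\xi_4}=\varsigma$. Hence $|\xi_1-\xi_2|\le\xi_3+\xi_4$ off $\Sigma$. Integration yields $4t_<\le|\Sigma|+4$, which proves Eq. (11).

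### Green's function

Let $G=(z-J)^{-1}$ with $z$ bounded and $y>0$, and put $\ell=\ln(2+1/y)$. Since $t_1\neq t_2$, the function $b$ is analytic near the real axis. In a strip $|\operatorname{Im}\theta|\le cy$, the imaginary part of $z-J(\theta)$ is at least $y/2$. There $\operatorname{Im}m_j\le-cy$ and $|m_j|\le2/y$, and the same holds for $G(j,j)$.

Consequently $f(\theta)=-\ln(a_0m_1)-\ln(a_1m_2)$ is analytic and bounded by $C\ell$ in this strip. Let $w(z)$ be its mean. Dividing its other Fourier coefficients by $e^{2\pi ik\alpha}-1$ produces a periodic function $F$, analytic in $z$, with $|\partial_\theta F|\le C\ell y^{-3}$ and

$$
\ln\frac{\chi_0^+}{\chi^+_{2n}}=\sum_{i=0}^{n-1}f(\theta+i\alpha)=nw+F(\theta+n\alpha)-F(\theta).\tag{12}
$$

In particular $\operatorname{Re}w=\gamma$. Since $G(j,j')=G(j',j')\chi_j^+/\chi_{j'}^+$ for $j\ge j'$, we obtain

$$
G(2n+r,j_0)=e^{-nw(z)}Q_r(\theta+n\alpha,z),\qquad n\ge1,\quad r=0,1.\tag{13}
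$$

The factor $Q_r$ is nonzero, analytic in $z$, and smooth and periodic in its first argument. It depends on the initial phase only through a continuous nonzero prefactor.

Near the transition we need control as $y\to0$. For $h_c>0$, and sites $j,j'$ in dimers $n,n'$, we now prove

$$
e^{-C\ell}\le|G(j,j')|\,e^{\gamma(z)|n-n'|}\le e^{C\ell}.\tag{14}
$$

The main step is

$$
\sup_\theta\ln\|A_N(\theta)\|\le N\gamma(z)+C\ln(N+1).\tag{15}
$$

Goldstein and Schlag obtained such a bound for Schrödinger cocycles with a power of $\ln N$ as the error [20]. Section IV needs the first power.

Put $U_N=\ln\|B_N\|$, using the Hilbert–Schmidt norm. The function $\|B_N\|^2$ is a positive trigonometric polynomial of degree at most $2N$. Fejér–Riesz factorization gives

$$
U_N(\theta)=\int_0^1U_N+\sum_{l=1}^{2N}\ln|1-r_le^{2\pi i\theta}|,\qquad|r_l|\le1 .
$$

Let $\zeta$ be the sum of two independent uniform variables on $\{0,\dots,q-1\}$. Lowering $|r_l|$ to $\min(|r_l|,e^{-1/q})$ decreases each logarithm by at most $1/(2q)$, because $|1-re^{i\vartheta}|^2/r$ is decreasing on $0<r\le1$. After this change, the average of one logarithm over $\theta\to\theta+\zeta\alpha$ is at most

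$$
\sum_{k\ge1}\frac{e^{-k/q}}{k}\min\Big(1,\frac1{2q\|k\alpha\|}\Big)^2\le\frac Cq .
$$

To see the last bound, note that $K$ consecutive multiples of $\alpha$ are $c/K$-separated modulo 1. A dyadic block $K\le k<2K$ with $K\le q$ thus contributes at most $CK/q^2$. A block $iq<k\le(i+1)q$ with $i\ge1$ contributes at most $Ce^{-i}/q$. With Eq. (9) and $\int\ln b=\ln t_>$, we get

$$
\mathbb E\,U_N(\theta+\zeta\alpha)\le N(\gamma+\ln t_>)+C+CN/q.\tag{16}
$$

For $N\ge8$ choose $S$ with $2^{S+2}\le N<2^{S+3}$, and take independent $\zeta_s$ with $q=2^s$. Cut $[0,N]$ at the points

$$
p_s=\sum_{i=1}^{s}\zeta_i,\qquad p_s'=N-\sum_{i=1}^{s}(2^{i+1}-\zeta_i),\qquad1\le s\le S.
$$

The two outermost pieces have length at most 4. Assign the index $s$ to $[p_s,p_{s+1}]$ and $[p'_{s+1},p'_s]$, and the index $S$ to $[p_S,p'_S]$. A piece of index $s$ has length at most $2^{s+3}$. Its length does not involve $\zeta_s$, while its starting point is shifted by $\zeta_s$.

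Equation (16) therefore applies to each piece with a bounded error. By submultiplicativity, $U_N\le N(\gamma+\ln t_>)+C(2S+1)$. The sums of $\ln b$ along the orbit equal $N\ln t_>+O(1)$, by the Fourier argument used for Eq. (12). This proves Eq. (15).

Apply $A_n^{-1}$, which has the same norm as $A_n$, to the vector $\chi^+_{2n}(1,1/m_{2n})$. Equations (12) and (15) give

$$
\operatorname{Re}[F(\theta+n\alpha)-F(\theta)]\le C\ln(n+1)+C\ell .
$$

The points $\theta+n\alpha$ with $n\le Cy^{-3}$ come within $y^3$ of every phase. By the bound on $\partial_\theta F$, the oscillation of $\operatorname{Re}F$ is therefore at most $C\ell$. Equation (14) follows from Eq. (12) and the bounds on $m_j$ and $G(j,j)$.

## IV. Wave-Packet Dynamics

### Sum rule

By Eq. (3), $P_t$ is an exponential tilt of the Hermitian density. The usual cumulant identities read $\bar n=\frac12\partial_h\ln Z$ and $\Delta^2=\frac12\partial_h\bar n$. Since $|\ln Z|\le2\|H\|t$ for every real $h$, convexity of $\ln Z$ gives $|\bar n|\le Ct$. Hence

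$$
\int_0^{h_0}\Delta^2(t,h)\,dh=\tfrac12\big[\bar n(t,h_0)-\bar n(t,0)\big]\le Ct.\tag{17}
$$

The set of $h$ where $\Delta\ge t^\beta$ thus has measure at most $Ct^{1-2\beta}$. By Fatou's lemma, $\Delta^2/t$ can tend to infinity only on a set of measure zero. **No interval of nonreciprocity supports superdiffusive spreading.** This argument applies to any bounded Hermitian chain placed in a uniform imaginary gauge field.

For finer results we use, for $n\ne0$ and any $y>0$,

$$
\varphi_j(t)=\frac i{2\pi}\int_{\mathbb R}e^{-izt}G(j,j_0)\,dx.\tag{18}
$$

By the Neumann series, the range $|x|>R$ contributes at most $Ce^{yt}(\|J\|/R)^{|n|}$. We fix $R$ large enough that this is negligible in the estimates below.

### Metallic regime

Let $h>h_c$ lie outside a countable set, constructed below, which does not depend on $\theta$ or $j_0$. Then $\Lambda$ is analytic near $h$ and $\Lambda''(h)>0$. The variable $u=[n-\Lambda'(h)t]/\sqrt t$ converges, in distribution and in all moments, to a centered Gaussian of variance $\Lambda''(h)/2$. In particular,

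$$
\boxed{\ |v_s|\to2\Lambda'(h),\qquad \sigma^2(t)/t\to2\Lambda''(h).\ }\tag{19}
$$

In the proof, constants may depend on $h$. The integral (18) will be dominated by the minima of $x\mapsto\gamma(x+iy)$. They are finite in number, because this function is analytic and grows at infinity. We discard two countable sets of heights $y=\Lambda(h)$.

First we discard heights with a degenerate minimum, $\gamma_x=\gamma_{xx}=0$. The zeros of $w''=\gamma_{xx}-i\gamma_{xy}$ are isolated. Near any other degenerate point, $\gamma_x=0$ is an analytic curve $y=Y(x)$, and the degenerate points are the zeros of $Y'$. These are isolated unless $Y$ is constant. That would make $\gamma$ constant on a horizontal line, contradicting Eq. (7).

The nondegenerate minima lie on countably many analytic arcs $z_a(y)=x_a(y)+iy$. For two distinct arcs consider $d(y)=w(z_a)-w(z_{a'})$. If $\operatorname{Re}d$ is not identically zero, we discard its zeros.

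If $\operatorname{Re}d\equiv0$, then $w'=-i\gamma_y\neq0$ takes the same value on both arcs. A constant $d$ would then force $z_a-z_{a'}$ to be a nonzero real constant. This would make $w'$ periodic, although $w'\simeq2/z$ at infinity. So $\operatorname{Im}d$ is not constant, and we discard the countably many $y$ where it lies in $2\pi(\mathbb Z+\alpha\mathbb Z)$.

At a remaining height $y=\Lambda$, the function $\gamma_*$ agrees locally with $\gamma(z_a(y))$ for every global minimum $z_a$. Differentiating, and using $\gamma_x=0$ and $\gamma_{yy}=-\gamma_{xx}$, gives for each $a$

$$
v\equiv\Lambda'=\frac1{\gamma_y(z_a)},\qquad\Lambda''=\frac{v^3|w''(z_a)|^2}{\operatorname{Re}w''(z_a)}>0.\tag{20}
$$

Insert Eq. (13) into Eq. (18) with $y=\Lambda$. On this line $\operatorname{Re}w\ge h$, with equality only at the $z_a$. Near them,

$$
w=h-ik_a-\frac iv(x-x_a)+\frac12w''(z_a)(x-x_a)^2+\cdots,
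$$

with $k_a$ real. Laplace's method gives, uniformly for bounded $u$,

$$
\psi_{2n+r}=\frac{e^{\Lambda t}}{\sqrt t}\bigg[\sum_a\frac{iQ_r(\theta+n\alpha,z_a)}{\sqrt{2\pi vw''(z_a)}}\,e^{i(k_an-x_at)}\exp\Big(-\frac{u^2}{2v^3w''(z_a)}\Big)+o(1)\bigg].\tag{21}
$$

To control the tails, take $y=\Lambda\pm t^{-1/2}$ with the sign of $u$. The minima remain nondegenerate, so for $n\ge1$ and large $t$,

$$
|\psi_j|\le Cn^{-1/2}e^{yt-n[\gamma_*(y)-h]}\le Cn^{-1/2}e^{\Lambda t-c|u|}.
$$

For $n\le0$ we simply have $|\psi_j|\le e^{-h|n|}$.

Now sum $|\psi_j|^2$ over a fixed interval of $u$. Expanding the $Q_r$ in Fourier series shows that the cross terms in Eq. (21) average to zero, because $k_a-k_{a'}\notin2\pi(\mathbb Z+\alpha\mathbb Z)$. In each diagonal term $|Q_r|^2$ is replaced by its positive mean. By Eq. (20), all diagonal terms have the envelope $e^{-u^2/\Lambda''}$. Thus $Z\asymp t^{-1/2}e^{2\Lambda t}$, the limit is the stated Gaussian, and

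$$
P_t(j)\le Ct^{-1/2}e^{-c|u|}\quad\text{for all }j.\tag{22}
$$

This bound gives convergence of all moments and completes the proof. Every step is uniform in $\theta$.

For $h_c>0$, convexity and Eq. (11) show that the speed in Eq. (19) is at least $4(t_<-1)/\pi$, however close $h$ is to $h_c$. This establishes, for two-way hopping, a jump of the kind found in Ref. [7].

There are no exceptional values once $\Lambda>t_1+t_2+1\ge\|J\|$. Indeed, the derivative of $|z^2-E^2|^2$ with respect to $x^2$ is $2(x^2+y^2-E^2)>0$. By Eq. (7), $x=0$ is then the only minimum and it is nondegenerate.

### Multifractal regime

Let $h_c>0$. The metal and the insulator meet at $h=h_c$, that is, on the line $t_<=e^{|\eta|}$. We first show that, uniformly for $0\le h\le h_0$ and $t\ge2$,

$$
|\ln Z(t,h)-2t\Lambda(h)|\le C\ln t.\tag{23}
$$

We shift the contour by $1/t$, as in Hermitian transport bounds [21], and take $y=\Lambda(h)+1/t$. Concavity and Eq. (11) give $c/t\le\gamma_*(y)-\max(h,h_c)\le1/(v_ct)$. Equations (14) and (18) then give

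$$
|\varphi_j(t)|\le t^Ce^{\Lambda t-\gamma_*(y)|n|}.\tag{24}
$$

Summation yields the upper bound on $Z$. For $h\le h_c$, Eq. (24) and unitarity place half of the norm of $\varphi$ in $|n|\le C\ln t$. These sites contribute at least $t^{-C}$ to $Z$.

For $h>h_c$, choose $z$ at height $y$ with $\gamma(z)=\gamma_*(y)$. Let $\chi$ solve $J\chi=z\chi$, decay at $-\infty$, and have $\chi_{j_0}=1$. It equals $G(j,j_0)/G(j_0,j_0)$ for $j\le j_0$ and $G(j,j)/G(j,j_0)$ for $j\ge j_0$. Hence $|\chi_j|\le t^Ce^{\gamma(z)n}$ by Eq. (14). The equation of motion gives

$$
\sum_j\chi_j\varphi_j(t)=e^{-izt}.
$$

By Eq. (5), only $|n|\le Vt$ matters, and there $e^{[\gamma(z)-h]n}\le C$. The Cauchy–Schwarz inequality gives $e^{\Lambda t}\le t^C\sqrt Z$, completing Eq. (23).

*Width near the transition.* Put $\delta=K\ln t/t$. Convexity of $\ln Z$ and Eq. (23) give

$$
\bar n(t,h_c-\delta)\le Ct/K,\qquad\bar n(t,h_c+\delta)\ge(v_c-C/K)t .
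$$

Fix $K$ large. The identity $\Delta^2=\frac12\partial_h\bar n$ then gives, for all large $t$,

$$
\boxed{\ \frac1{2\delta}\int_{h_c-\delta}^{h_c+\delta}\Delta^2(t,h)\,dh\ \ge\ \frac{v_c}{8K}\,\frac{t^2}{\ln t}.\ }\tag{25}
$$

Equations (5) and (23) also give $\Delta\le Ct$. The largest width in this shrinking window therefore has exponent exactly 1.

*Moments at the transition.* At $h=h_c$ we have already shown that $P_t(|n|\le C\ln t)\ge t^{-C}$. There is also a ballistic front. We have $Z(t,h_c+\delta)\ge t^{2Kv_c-C}$, of which the sites with $n<v_ct/2$ supply at most $t^{Kv_c+C}$. For large $K$, the sites with $v_ct/2\le n\le Vt$ thus supply at least 1. Removing the tilt $\delta$ costs at most a factor $t^{2KV}$, so $P_t(n\ge v_ct/2)\ge t^{-C}$.

One of these two regions is at least $v_ct/5$ away from $\bar n$. For all large $t$ and every $p>0$,

$$
\langle|n-\bar n|^p\rangle^{1/p}\ge\tfrac15v_c\,t^{1-C/p}.\tag{26}
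$$

No single length $t^{3/4}$ can therefore govern all moments.

*Width at the transition.* At $h=h_c$ there are arbitrarily large times at which

$$
P_t\big(|n|\le2t/\ln t\big)\ge(\ln t)^{-C}.\tag{27}
$$

Consequently, **if the sliding is ballistic, $\liminf|v_s|>0$, then $\sigma\ge t/(\ln t)^C$ along a sequence of times tending to infinity.** This excludes the late-time combination of exponents in Ref. [12] on the critical line itself.

The proof rests on an inequality which says that amplitude cannot permanently leave a site. Let $g=\mathcal Q/\mathcal P$, where $\mathcal P,\mathcal Q$ are real polynomials with only real roots and $D=\deg\mathcal Q<\deg\mathcal P$. In the $L^2$ norm on any line $\operatorname{Im}z=y>0$,

$$
\|g\|\le C(1+D^2)\,y\,\|g'\|,\tag{28}
$$

with an absolute constant. The number and spacing of the poles do not enter.

To prove it, let $\vartheta_E\in(-\frac\pi2,\frac\pi2]$ equal $\arg(z-E)$ modulo $\pi$ for each root $E$. Then

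$$
\frac y{z-E}=\sin\vartheta_E\cos\vartheta_E-i\sin^2\vartheta_E,\qquad|\vartheta_E-\sin\vartheta_E\cos\vartheta_E|\le\pi\sin^2\vartheta_E .
$$

The sum of $\vartheta_E$ over the roots of $\mathcal P$ is thus at most $4y|\mathcal P'/\mathcal P|$ in modulus. Let $W=\sum y/|z-E|$, summed over the roots of $\mathcal Q$. Their angles sum to at most $\pi W/2$ in modulus, and $y|\mathcal P'/\mathcal P|\le y|g'/g|+W$. Therefore

$$
|\operatorname{Im}g|\le4y|g'|+6W|g| .
$$

Closing the contour upward gives $\int g^2dx=0$, so $\|\operatorname{Im}g\|=\|g\|/\sqrt2$. Also $\|W\|\le D\sqrt{\pi y}$ and $\sup|g|^2\le\|g\|\|g'\|$. Hence

$$
\|g\|/\sqrt2\le4y\|g'\|+6D\sqrt{\pi y\|g\|\|g'\|},
$$

which implies Eq. (28).

For large $T$ set

$$
N=T\ln^2T,\qquad T_1=T\ln^3T,\qquad T'=T\ln^6T,\qquad T_2=T\ln^8T .
$$

Fix $j$ with $|n|\le N$. Delete the sites $k_-=\min(j,j_0)-2M$ and $k_+=\max(j,j_0)+2M$, and let $G^\square$ be the resolvent of the box between them. By Cramer's rule, $G^\square(j,j_0)$ has the form required in Eq. (28), with $D\le4M$. Its zeros are the eigenvalues of the two end segments.

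Let $\mathsf G$ be the $2\times2$ block of $G$ on $k_\pm$. The Schur complement formula reads

$$
G(j,j_0)-G^\square(j,j_0)=\sum_{k,k'\in\{k_\pm\}}G(j,k)(\mathsf G^{-1})_{kk'}G(k',j_0).
$$

Since $\operatorname{Im}\mathsf G\le-cy$, we have $|\det\mathsf G|\ge cy^2$. The off-diagonal entries of $\mathsf G^{-1}$ contain $G(k_-,k_+)$. By Eq. (14), every term is at most $e^{C\ell-h_c(|n|+2M)}$. For $|x|>R$ the difference is controlled by the Neumann series, in which only paths reaching $k_\pm$ contribute.

Take $M=\lceil C\ln T\rceil$ with $C$ large. Then $e^{h_cn}(G-G^\square)$ has $L^2$ norm at most $T^{-2}$ on the lines $y=1/T'$ and $y=1/(2T')$. Apply Eq. (28) on the first line, use Parseval's identity, and sum over $j$. The second line controls the error in the term containing $t^2$. With $\Pi(t)=\sum_{|n|\le N}|\psi_j|^2$, we obtain

$$
\int_0^\infty e^{-2t/T'}\Pi\,dt\le C\ln^4T\int_0^\infty\Big(\frac t{T'}\Big)^2e^{-2t/T'}\Pi\,dt+o(1).\tag{29}
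$$

On the right, times $t<T_1$ carry a factor at most $C\ln^{-2}T$ and can be absorbed on the left. Times $t>T_2$ contribute $o(1)$, since $Z$ grows at most polynomially.

Put $I(T)=\int_0^\infty e^{-2t/T}Z\,dt$, so that $c\le I(T)\le T^C$. The left side of Eq. (29) is at least $I(T)-o(1)$. Indeed, $Z-\Pi$ is negligible for $t\le N/V$ by Eq. (5), and $e^{-2t/T}Z$ is negligible afterwards. Thus

$$
\int_{T_1}^{T_2}\Pi\,dt\ge\frac{c\,I(T)}{\ln^4T},\qquad\int_{T_1}^{T_2}Z\,dt\le e^2I(T_2).
$$

For a large fixed $K$, there are arbitrarily large $T$ with $I(T_2)\le(T_2/T)^KI(T)$. Otherwise, iterating $T\to T_2$ would contradict $I(T)\le T^C$. For each such $T$, some $t\in[T_1,T_2]$ has $\Pi/Z\ge c(\ln T)^{-4-8K}$. Since $N\le2t/\ln t$, this proves Eq. (27).

*Comparison with the simulations.* The multifractal point of Ref. [12] is $(t_1,t_2)=(3,1.81)$ with $\eta=(\sqrt5-1)/2$. There $h-h_c\approx0.025$, so the point lies just inside the metal. It stays within the window of Eq. (25) until $t/\ln t\approx40K$. This suggests that the fitted $3/4$ is a crossover value between the exponents $1$ and $1/2$.

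### Insulating regime

For $h<h_c$, Eqs. (23) and (24) give $P_t(j)\le t^Ce^{-2(h_c-h)|n|}$. Splitting the sum at a large multiple of $\ln t$ yields

$$
|\bar n|+\Delta\le C_h\ln t,\qquad t\ge2,\tag{30}
$$

for every phase and initial site. Logarithmic bounds uniform in the phase are known for Hermitian quasiperiodic Schrödinger operators [22], where the logarithmic scale can be sharp [23]. Equation (30) holds for every nonreciprocity below the threshold.

## V. Single-Particle Entanglement Entropy

Cut the chain between two dimers. The entanglement entropy is $S=s(p)$, where $s(p)=-p\ln p-(1-p)\ln(1-p)$ and $p$ is the probability on one side. Reference [12] averages $S$ over initial sites and observes sublinear growth in the metal. On the infinite chain, the corresponding quantity is the sum over initial sites.

If the cut is $m$ dimers from the initial site, then $p=P_t(n<m)$. The Gaussian limit of Sec. IV is uniform in $\theta$, and Eq. (22) permits dominated convergence in the sum over $m$. With two initial sites per dimer, and for the same $h$ as in Eq. (19),

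$$
\sum_{j_0}S(t)\simeq\kappa\sqrt{2\Lambda''(h)\,t}\simeq\kappa\,\sigma(t),\qquad\kappa=\int_{\mathbb R}s(\Phi(u))\,du,\tag{31}
$$

where $\Phi$ is the standard normal distribution function. The growth exponent is exactly $1/2$, and the ratio to the width does not depend on the model parameters. In the insulator, the exponential bound preceding Eq. (30) limits the same sum to $C_h\ln t$.

## VI. Conclusion

The long-time dynamics of the non-Hermitian HH chain is governed by the convex growth rate $\Lambda$. In the metal, its first two derivatives give the sliding velocity and the diffusive width. Its kink at $\min(t_1,t_2)=e^{|\eta|}$ produces a velocity jump. The sum rule converts that jump into nearly ballistic spreading inside a window of size $\ln t/t$, while forbidding a superdiffusive phase.

Three questions remain open here. First, we have not classified the dynamics at the countably many exceptional metallic values of $h$, which include possible changes of dominant mode of the type studied in Ref. [9]. Nor have we checked whether the particular points simulated in Ref. [12] avoid them. Second, on the line $t_1=t_2$, where the hopping can vanish, only the sum rule is established. Third, at exactly $h=h_c$, Eqs. (26) and (27) are unconditional, but the bound $\sigma\ge t/(\ln t)^C$ assumes ballistic sliding and holds along a sequence of times.
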